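# Bilinear Bochner–Riesz means: divergence at order zero and the sharp order of summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. We construct a continuous function on $\mathbb T^n$ whose bilinear spherical partial sums tend to infinity almost everywhere along a sequence of radii. The construction shows that the bilinear ball multiplier is unbounded for every Hölder triple, including the local $L^2$ range left open by Diestel and Grafakos. For $2\le p_1,p_2<\infty$ we then determine the critical order for almost everywhere convergence of bilinear Bochner–Riesz means on $L^{p_1}\times L^{p_2}$, in every dimension. The same order is critical for norm and maximal estimates. We prove this in the plane, for a large range of exponents in higher dimensions, and for all $p_1,p_2\ge2$ given the recently announced local smoothing theorem.

## 1. Introduction

Throughout, $n\ge2$, $e(t)=e^{2\pi it}$ and $1/p=1/p_1+1/p_2$. On $\mathbb T^n$ and $\mathbb R^n$ respectively, put

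$$S_R(f,g)(x)=\sum_{|k|^2+|l|^2\le R^2}\hat f(k)\hat g(l)\,e((k+l)\cdot x),$$

$$\mathcal B^\alpha_R(f,g)(x)=\iint\Big(1-\frac{|\xi|^2+|\eta|^2}{R^2}\Big)_+^\alpha\hat f(\xi)\hat g(\eta)\,e((\xi+\eta)\cdot x)\,d\xi\,d\eta .$$

Let $\mathcal B_*^\alpha(f,g)=\sup_{R>0}|\mathcal B_R^\alpha(f,g)|$. There are two basic questions. Do the partial sums converge to $fg$? If not, how large must $\alpha$ be? We use the notation

$$d=\frac{n-1}2,\qquad a(q)=d-\frac nq,\qquad a_i=a(p_i),\qquad q_*=\frac{2n}{n-1}.$$

### Previous results

In dimension one, Grafakos and Li [GL] proved that $\mathcal B^0_1$ is bounded in the local $L^2$ range $2\le p_1,p_2,p'<\infty$. For $n\geq 2$, Diestel and Grafakos [DG] proved unboundedness when exactly one of $p_1,p_2,p'$ is less than $2$. This left the local $L^2$ range open. See [CS] for a recent account.

For $\alpha>0$ and $p_1,p_2\ge2$, estimates were obtained by Bernicot, Grafakos, Song and Yan [BGSY] and improved by Jeong, Lee and Vargas [JLV]. After [GHH, JL], Kaur and Shrivastava [KS] reached the range of [JLV] for the maximal operator. Even with the full conjectured bounds for Stein's square function, these results require

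$$\alpha>\max(a_1,0)+\max(a_2,0).\tag{1}$$

He, Li and Zheng [HLZ] obtained almost everywhere convergence under (1). The necessary condition of [JLV] is

$$\alpha\ge\max\Big\{0,\ a_1-\frac n{2p_2},\ a_2-\frac n{2p_1}\Big\}.$$

### New results

**Theorem A.**

1. There are $f\in C(\mathbb T^n)$ and $R_k\to\infty$ such that $|S_{R_k}(f,f)|\to\infty$ almost everywhere.
2. There are a continuous, rapidly decreasing $f$ on $\mathbb R^n$ and $R_k\to\infty$ such that $|\mathcal B^0_{R_k}(f,f)|\to\infty$ almost everywhere.
3. For all $1\le p_1,p_2\le\infty$, the ball multiplier $\mathcal B_1^0$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$.

Thus even convergence in measure fails for continuous functions. This has no linear counterpart, since linear partial sums converge in $L^2$.

For $2\le p_1,p_2\le\infty$ define

$$\boxed{\ \beta=\max\Big\{0,\ a_1+a_2,\ \frac{a_1}2,\ \frac{a_2}2\Big\}.\ }$$

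**Theorem B.** Let $2\le p_1,p_2<\infty$.

1. If $\alpha>\beta$, then $\mathcal B_R^\alpha(f,g)\to fg$ almost everywhere as $R\to\infty$, for all $f\in L^{p_1}(\mathbb R^n)$ and $g\in L^{p_2}(\mathbb R^n)$.
2. If $0\le\alpha<\beta$, there are $f\in L^{p_1}$ and $g\in L^{p_2}$ with smooth Fourier transforms, and $R_k\to\infty$, such that $|\mathcal B_{R_k}^\alpha(f,g)|\to\infty$ almost everywhere.

In part 1 the means are extended from Schwartz functions by the maximal inequality (11) below.

The next theorem refers to the critical local smoothing estimate

$$\|e^{it\sqrt{-\Delta}}f\|_{L^{q_*}(\mathbb R^n\times[1,2])}\le C_\varepsilon\|(1-\Delta)^{\varepsilon}f\|_{q_*}\quad\text{for all }\varepsilon>0.\tag{LS}$$

**Theorem C.** Let $2\le p_1,p_2\le\infty$. If $0\le\alpha<\beta$, then $\mathcal B_1^\alpha$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$. If $\alpha>\beta$, then

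$$\|\mathcal B_*^\alpha(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}\qquad(f,g\in\mathcal S)$$

in each of the following cases:

1. $n=2$;
2. $n=3$ and $p\ge2$, or $n\ge4$ and $\frac1p\le1-\frac1n-\frac1{n+1}$;
3. (LS) holds in $\mathbb R^n$.

For $n=2$, (LS) is the theorem of Guth, Wang and Zhang [GWZ]. Proofs for $n=3$ and for all $n$ have recently been announced [O1, O2]; see also [W]. With those results, Theorem C gives the critical order for all $p_1,p_2\ge2$ in every dimension. Nothing else in this paper depends on them.

In the plane the answer is

$$\beta=\max\Big\{0,\ 1-\frac2p,\ \frac14-\frac1{p_1},\ \frac14-\frac1{p_2}\Big\}.$$

In every dimension, $\beta$ is strictly smaller than the threshold in (1) when $a_1a_2<0$. For $L^2\times L^\infty\to L^2$, the bounds above placed the critical order between $\frac{n-2}4$ and $\frac{n-1}2$; it equals $\max\{\frac14,\frac{n-2}2\}$. For $L^\infty\times L^\infty\to L^\infty$, the lower bound rises from $\frac{n-1}2$ to the sharp value $n-1$.

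We do not treat the endpoint $\alpha=\beta>0$, or positive orders with $\min(p_1,p_2)<2$.

## 2. Divergence at order zero

As in Fefferman's argument [F], we use wave packets that travel into a Besicovitch set. The bilinear gain is that $w$ packets arriving together produce $w^2$ interactions. If they come from distance $t$, their randomized sum has size $w/t$. We therefore need a Besicovitch set whose multiplicity is much larger than the distance travelled.

### 2.1. A family of strips

The construction varies the binary one in [Ke], and the second moment estimate is Córdoba's [Co].

**Lemma 1.** Let $K,\Lambda$ be positive integers. There is a finite family $(\ell_i)_{i\in I}$ of affine functions with integer slopes $\theta_i$ such that:

- (a) $|\ell_i(t)-\ell_j(t)|\ge2$ for $i\ne j$ and $t\le-1$.
- (b) With $w(t,y)=\#\{i:|y-\ell_i(t)|\le\frac12\}$, there is a bounded measurable set $\Omega\subset\{t\ge1,\ w(t,y)\ge Kt\}$ with $|\Omega|\ge\Lambda\,\#I$.

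*Proof.* Let $J$ be a large integer, $\kappa=10K$, $M=\kappa4^J$ and $t_m=\sqrt{m/\kappa}$. For $i=(i_1,\dots,i_M)\in I=\{0,1\}^M$ put

$$\ell_i(t)=\sum_{m=1}^M i_m2^m(t_m-t).$$

The slopes are distinct integers. Let $m$ be the last place where $i$ and $j$ differ. If $t\le t_m/2$, then $|t_k-t|\le t_m-t$ for $k<m$. Hence

$$|\ell_i(t)-\ell_j(t)|\ge(t_m-t)\Big(2^m-\sum_{k=1}^{m-1}2^k\Big)=2(t_m-t).\tag{2}$$

This proves (a).

Now fix $1\le t\le2^J$ and let $m=\lfloor\kappa t^2\rfloor$. For $k\le m$ we have $0\le t-t_k\le(m+1-k)/(\kappa t)$. If the digits after the $m$-th are fixed, the values $\ell_i(t)$ therefore lie in an interval of length $4\cdot2^m/(\kappa t)$. Also $2^m\ge m+1>\kappa t$. It follows that

$$|\{y:w(t,y)>0\}|\le2^{M-m}\cdot\frac{5\cdot2^m}{\kappa t}=\frac{2^M}{2Kt}.$$

Since $\int w(t,y)\,dy=2^M$, we get

$$\int_{\{y:\,w(t,y)\ge Kt\}}w(t,y)\,dy\ge2^{M-1}.\tag{3}$$

Let $T\in\{1,2,4,\dots,2^{J-1}\}$. Suppose two distinct strips $|y-\ell_i(t)|\le\frac12$ meet over $[T,2T]$. By (2), their last differing digit satisfies $t_m<4T$. So their slopes differ by less than $2^{16\kappa T^2+1}$. Two strips whose slopes differ by $h$ intersect in area $1/|h|$. Summing the harmonic series gives

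$$\int_T^{2T}\!\!\int w^2\,dy\,dt\le C2^MKT^2 .$$

By (3) and Cauchy–Schwarz, the set $\{T\le t<2T,\ w\ge Kt\}$ has measure at least $c2^M/K$, with $c$ absolute. The union $\Omega$ of these $J$ disjoint sets satisfies (b) when $J$ is large. ∎

### 2.2. A partial sum that is large on most of the torus

We use the Carbery–Wright inequality [CW]. If $\omega$ is uniform on a cube of any dimension and $Q\neq0$ is a polynomial of degree at most two, then

$$\mathbb P\big(|Q(\omega)|\le\varepsilon(\mathbb E|Q|^2)^{1/2}\big)\le C\varepsilon^{1/2},\tag{4}$$

with $C$ absolute. The complex case follows by taking the real or the imaginary part.

**Proposition 2.** For any $K_0,\delta>0$ there are a trigonometric polynomial $f$ on $\mathbb T^2$ with $\|f\|_\infty\le2$, and $R>K_0$, such that $|S_R(f,f)|\ge K_0$ outside a set of measure $\delta$.

*Proof.* Apply Lemma 1 with large $K$ and $\Lambda$.

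**Step 1: random translates** (as in [St]). Choose smooth functions $0\le\varphi_i\le1$ such that

- $\varphi_i=1$ on $\{-3\le t\le-2,\ |y-\ell_i(t)|\le\frac12\}$,
- $\varphi_i$ is supported in $\{-4<t<-1,\ |y-\ell_i(t)|<1\}$.

The supports are disjoint. So $\Phi=\sum_i\varphi_i\le1$, and $\int\Phi\le6\,\#I\le6|\Omega|/\Lambda$.

Take $A\ge32$ so that these supports and $\Omega$ lie in $(-A/8,A/8)^2$, and work on $X=\mathbb R^2/A\mathbb Z^2$. Let $z_1,\dots,z_m$ be independent uniform points of $X$, where $m=\lceil\sqrt\Lambda A^2/|\Omega|\rceil$. For $\gamma=(\nu,i)\in\{1,\dots,m\}\times I$ set

$$\Psi_\nu(x)=\prod_{\mu<\nu}\big(1-\Phi(x-z_\mu)\big),\qquad h_\gamma(x)=\varphi_i(x-z_\nu)\Psi_\nu(x),\qquad v_\gamma=v_i=(1,\theta_i).$$

Then $h_\gamma\ge0$, and $\sum_\gamma h_\gamma\le1$ by telescoping.

The real function $u(s)=h_\gamma(x+sv_\gamma)h_{\gamma'}(x+sv_{\gamma'})$ has period $A$, because the slopes are integers. Let $c_{\gamma\gamma'}(x)$ be the sum of its Fourier coefficients of index at most $0$. The conjugate function formula gives

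$$\operatorname{Im}c_{\gamma\gamma'}(x)=\frac1{2A}\,\mathrm{p.v.}\!\int_{-A/2}^{A/2}u(s)\cot\frac{\pi s}A\,ds.\tag{5}$$

Put $H=(\sum_{\gamma,\gamma'}|c_{\gamma\gamma'}|^2)^{1/2}$. We claim that, for each $x$,

$$\mathbb P\big(H(x)<K/80\big)\le49/\sqrt\Lambda.\tag{6}$$

With probability at least $1-e^{-\sqrt\Lambda}$, some $x-z_\nu$ lies in $\Omega$. Take the *largest* such $\nu$, and condition on $\nu$ and on $z_\nu,\dots,z_m$. The points $z_\mu$ with $\mu<\nu$ remain independent and uniform. Write $x-z_\nu=(t,y)$, and let $I_x$ be the set of the $w\ge Kt$ indices with $|y-\ell_i(t)|\le\frac12$.

Let $\gamma=(\nu,i)$ and $\gamma'=(\nu,j)$ with $i,j\in I_x$. In (5), $u$ is supported where $-4<t+s<-1$. There the cotangent has constant sign and modulus at least $A/(4|s|)\ge A/(20t)$. Moreover, when $-3\le t+s\le-2$, the factors $\varphi_i$ and $\varphi_j$ in $u$ equal $1$. Thus

$$|c_{\gamma\gamma'}(x)|\ge\frac{Y_{ij}}{40t},\qquad Y_{ij}=\int_{-3-t}^{-2-t}\Psi_\nu(x+sv_i)\Psi_\nu(x+sv_j)\,ds\in[0,1].$$

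At any point, the conditional expectation of $1-\Psi_\nu$ is at most $mA^{-2}\int\Phi\le12/\sqrt\Lambda$. So the average $Y$ of the $w^2$ numbers $Y_{ij}$ satisfies $\mathbb E(1-Y)\le24/\sqrt\Lambda$. With probability at least $1-48/\sqrt\Lambda$ we have $Y\ge\frac12$, and then Cauchy–Schwarz gives

$$H(x)\ge\frac1w\sum_{i,j\in I_x}\frac{Y_{ij}}{40t}=\frac{wY}{40t}\ge\frac K{80}.$$

This proves (6). By Fubini, we can fix the $z_\nu$ so that $H\ge K/80$ outside a set of normalized measure $49/\sqrt\Lambda$. Identify $X$ with $\mathbb T^2$ by dilation. Then

$$c_{\gamma\gamma'}(x)=\sum_{k\cdot v_\gamma+l\cdot v_{\gamma'}\le0}\hat h_\gamma(k)\hat h_{\gamma'}(l)\,e((k+l)\cdot x).$$

**Step 2: one ball realizes all these half-spaces.** Let $L$ be a large even integer. For $\gamma=(\nu,i)$ put

$$\xi_\gamma=\big(L^3-\tfrac12L\theta_i^2,\ L^2\theta_i\big)\in\mathbb Z^2,\qquad R^2=2L^6+L^3.$$

Write $x^L=(x_1,Lx_2)$. For coefficients $\omega_\gamma\in[-1,1]$ define

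$$f(x)=\sum_\gamma\omega_\gamma\,e(\xi_\gamma\cdot x)\,h_\gamma(x^L),$$

so that $\|f\|_\infty\le1$. For fixed $k\in\mathbb Z^2$, expanding the square gives

$$|\xi_\gamma+k^L|^2=L^6+2L^3\,k\cdot v_\gamma+O(L^2).$$

Since $k\cdot v_\gamma+l\cdot v_{\gamma'}$ is an integer, for fixed $k,l$ and large $L$ we have

$$|\xi_\gamma+k^L|^2+|\xi_{\gamma'}+l^L|^2\le R^2\iff k\cdot v_\gamma+l\cdot v_{\gamma'}\le0.$$

The Fourier series of the $h_\gamma$ converge absolutely. Hence $S_R(f,f)(x)=Q_x(\omega)+o(1)$ as $L\to\infty$, uniformly in $x$ and $\omega$, where

$$Q_x(\omega)=\sum_{\gamma,\gamma'}\omega_\gamma\omega_{\gamma'}\,e((\xi_\gamma+\xi_{\gamma'})\cdot x)\,c_{\gamma\gamma'}(x^L).$$

Fix $L$ so large that the error is at most $1$ and $R>K_0$.

**Step 3: random coefficients.** Take the $\omega_\gamma$ independent and uniform on $[-1,1]$. The coefficient matrix of $Q_x$ is symmetric. The functions $1$, $\omega_\gamma^2-\frac13$ and $\omega_\gamma\omega_{\gamma'}$ (over unordered pairs $\gamma\ne\gamma'$) are orthogonal. Therefore $\mathbb E|Q_x|^2\ge\frac4{45}H(x^L)^2$.

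The map $x\mapsto x^L$ preserves measure. By (4) and Fubini, there is $\omega$ for which $|S_R(f,f)|\ge\sqrt K$ outside a set of measure $49\Lambda^{-1/2}+CK^{-1/4}$. Finally, replace the smooth function $f$ by a sufficiently high partial sum of its Fourier series. This does not change $S_R(f,f)$. ∎

### 2.3. Proof of Theorem A

We will also use the following observation in Section 3. Let $X_k=\mathbb T^n$ in the periodic case, and $X_k=[-k,k]^n$ in the Euclidean case.

**Lemma 3.** Let $T_k$ be bilinear operators such that $|T_k(f_k,g_k)|\ge k^5$ on $X_k$, outside a set of measure $2^{-k}$. For $\tau\in[0,1]^{\mathbb N}$, let $f=\sum\tau_jf_j$ and $g=\sum\tau_jg_j$. Suppose that each $T_k(f,g)$ is the pointwise limit of its values on the partial sums. Then, for almost every $\tau$, $|T_k(f,g)|\to\infty$ almost everywhere.

*Proof.* As a function of $\tau_k$, the value $T_k(f,g)(x)$ is a quadratic with leading coefficient $T_k(f_k,g_k)(x)$. Suppose this coefficient has modulus at least $k^5$. The quadratic can then be smaller than $k$ in modulus only within distance $k^{-2}$ of a root, an event of probability at most $4k^{-2}$. Apply Borel–Cantelli, first in $x$ and then in $\tau$, and use Fubini. ∎

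Regard the polynomials of Proposition 2 as functions on $\mathbb T^n$. Multiplying them by $2^{-k}$ and applying Lemma 3 proves part 1.

For the other parts, fix a nonzero $\phi\in\mathcal S(\mathbb R^n)$ with $\hat\phi$ compactly supported. Take $f,R$ from Proposition 2, and increase $R$ slightly so that $R^2\notin\mathbb Z$ and $S_R$ is unchanged. For a large integer $\lambda$, the function $F(x)=\phi(x)f(\lambda x)$ satisfies

$$\mathcal B^0_{\lambda R}(F,F)(x)=\phi(x)^2\,S_R(f,f)(\lambda x).$$

Indeed, each translate of $\operatorname{supp}\hat\phi\times\operatorname{supp}\hat\phi$ that occurs lies entirely inside or entirely outside the ball.

Since $\phi\ne0$ almost everywhere, we obtain Schwartz functions $F_k$ with $|F_k|\le2^{-k}|\phi|$, and $R_k\to\infty$, such that Lemma 3 applies to $\mathcal B^0_{R_k}(F_k,F_k)$. This proves part 2. By dilation, a bound for $\mathcal B_1^0$ would hold uniformly for all $\mathcal B^0_R$. The functions $F_k$ contradict this, which proves part 3. ∎

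## 3. The order $\beta$ is necessary

Let $dS$ be surface measure on the unit sphere, and put

$$\Theta(s,x)=\tfrac12s^{(n-2)/2}\,\widehat{dS}(\sqrt s\,x).$$

Recall that for $|x|\ge1$ we have $\widehat{dS}(x)=\sum_\pm e(\pm|x|)b_\pm(|x|)$, with $b_\pm$ symbols of order $-d$. The leading term is $2|x|^{-d}\cos(2\pi|x|-\pi d/2)$.

For $\varphi\in C_c^\infty(\mathbb R)$ and large $N$, define $h_N\in\mathcal S$ by $\hat h_N(\xi)=N\varphi^{(n)}(N(1-|\xi|^2))$. In polar coordinates,

$$h_N(x)=\int\varphi^{(n)}(u)\,\Theta(1-u/N,x)\,du.$$

For $|x|\le N$, move the $n$ derivatives onto $\Theta$ and use $|\partial_s^n\Theta|\lesssim(1+|x|)^{n-d}$. For $|x|\ge N$, integrate by parts against $e(\pm|x|\sqrt{1-u/N})$. This gives $|h_N(x)|\lesssim N^{-d}(1+|x|/N)^{-n-1}$, and hence

$$\|h_N\|_q\lesssim N^{-a(q)}.$$

**The case $\alpha<a_1+a_2$.** The functions $N^{a_i}h_N$ are bounded in $L^{p_i}$. Polar coordinates give, locally uniformly in $x$,

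$$\mathcal B^\alpha_{\sqrt2}(N^{a_1}h_N,N^{a_2}h_N)(x)=2^{-\alpha}N^{a_1+a_2-\alpha}\big(c_\varphi\Theta(1,x)^2+o(1)\big),$$

where

$$c_\varphi=\iint(u+v)_+^\alpha\,\varphi^{(n)}(u)\varphi^{(n)}(v)\,du\,dv.$$

We can choose $\varphi$ with $c_\varphi\ne0$. Otherwise polarization would give $\partial_u^n\partial_v^n(u+v)_+^\alpha=0$ as a distribution, which is false. The output then tends to infinity almost everywhere. Take

$$f_k=2^{-k}N^{a_1}h_N(k\,\cdot),\qquad g_k=2^{-k}N^{a_2}h_N(k\,\cdot),\qquad R_k=\sqrt2\,k,$$

with $N=N_k$ sufficiently large.

**The case $\alpha<a_2/2$.** Choose $\varphi$ with $\int u_+^\alpha\varphi^{(n)}(u)\,du\ne0$. Choose $\phi$ with $\hat\phi\in C_c^\infty$ and $\hat\phi(0)\ne0$. The functions $g^\lambda(x)=\lambda^{d+a_2}h_{\lambda^2}(\lambda x)$ are bounded in $L^{p_2}$, and

$$
\begin{aligned}
\mathcal B^\alpha_\lambda(\phi,g^\lambda)(x)&=\lambda^{d+a_2-2\alpha}\iint(u-|\xi|^2)_+^\alpha\,\hat\phi(\xi)e(x\cdot\xi)\,\varphi^{(n)}(u)\,\Theta(1-u\lambda^{-2},\lambda x)\,du\,d\xi\\
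&=\lambda^{a_2-2\alpha}\Big(F(x)|x|^{-d}\cos(2\pi\lambda|x|-\pi d/2)+o(1)\Big),
\end{aligned}
$$

locally uniformly in $x\ne0$. Here

$$\hat F(\xi)=\hat\phi(\xi)\int(u-|\xi|^2)_+^\alpha\varphi^{(n)}(u)\,du.$$

The function $F$ is real analytic and not identically zero. So the output tends to infinity in measure on bounded sets. Take $f_k=2^{-k}\phi$, $g_k=2^{-k}g^{\lambda_k}$ and $R_k=\lambda_k$, with $\lambda_k\to\infty$ fast enough. The case $\alpha<a_1/2$ is symmetric.

In each case, $\|f_k\|_{p_1}+\|g_k\|_{p_2}\lesssim2^{-k}$, and $\mathcal B^\alpha_{R_k}(f_k,g_k)$ satisfies the lower bound in Lemma 3. By dilation invariance, this proves the unboundedness in Theorem C. The series $\sum\tau_k\hat f_k$ and $\sum\tau_k\hat g_k$ converge in $C^\infty$ on compact sets, so Lemma 3 also proves part 2 of Theorem B. ∎

## 4. Square function estimates

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$, and supported in $|\xi|\le2$. Put

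$$P_\lambda=\chi(D/\lambda),\qquad U_t=e(t|D|^2),\qquad\psi_r(x)=r^{-n}(1+|x|/r)^{-n-1}.$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $N\in\{4,4^2,\dots\}$ and $\lambda\in2^{\mathbb Z}$ define

$$G_{N,\lambda}f=\Big(\frac1N\int_{-N}^N|U_{t/\lambda^2}P_\lambda f|^2\,dt\Big)^{1/2},\qquad G=G_{N,1}.$$

These operators are uniformly bounded on $L^2$. We write $A\lessapprox B$ if $A\le C_\varepsilon N^\varepsilon B$ for every $\varepsilon>0$.

Let $\alpha>0$. Cut off $(1-s)_+^\alpha$ smoothly on the negative axis to obtain a compactly supported function $m$. Then $|\hat m(\tau)|\lesssim(1+|\tau|)^{-1-\alpha}$. For $\lambda/2<R\le\lambda$, Fourier inversion gives

$$\mathcal B_R^\alpha(f,g)=\int\hat m(\tau)\,U_{\tau/R^2}P_\lambda f\cdot U_{\tau/R^2}P_\lambda g\,d\tau .$$

By Cauchy–Schwarz,

$$\sup_{\lambda/2<R\le\lambda}|\mathcal B_R^\alpha(f,g)|\lesssim\sum_NN^{-\alpha}\,G_{N,\lambda}f\cdot G_{N,\lambda}g.\tag{7}$$

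Separation of variables and reduction to square functions go back to [BGSY, JLV, KS]. Our gain comes from estimating the two factors locally, in spaces other than $L^{p_1}$ and $L^{p_2}$. A factor with $a_i<0$ can then contribute a negative power of $N$.

**Frequency decomposition.** Let $\sigma_0=N^{-1/2}$. Put $\Delta_{\sigma_0}=P_{\sigma_0}$, and $\Delta_\sigma=P_\sigma-P_{\sigma/2}$ for dyadic $\sigma_0<\sigma\le1$. Define $G^\sigma$ like $G$, with $\Delta_\sigma$ in place of $P_1$. Then $Gf\le\sum_\sigma G^\sigma f$, a sum of $O(\log N)$ terms.

**Localization.** For $|t|\le N$, integration by parts shows that the kernel of $U_t\Delta_\sigma$ is $O(\sigma^{-1}|x|^{-n-1})=O(\psi_{N\sigma}(x))$ on $|x|\ge8N\sigma$. Let $B$ be a ball or cube of diameter at least $N\sigma$, and let $B^*$ be a sufficiently large fixed dilate of it. Then

$$G^\sigma f\le G^\sigma(f1_{B^*})+C\,\psi_{N\sigma}*|f1_{\mathbb R^n\setminus B^*}|\quad\text{on }B.\tag{8}$$

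The same holds for $G_{N,\lambda}$, with $N/\lambda$ in place of $N\sigma$.

**Very low frequencies.** For $|t|\le N$, the kernel of $U_{t/\lambda^2}P_{\lambda/N}$ is $O(\psi_{N/\lambda})$ everywhere. With $f_\lambda=(P_{2\lambda}-P_{\lambda/N})f$, we therefore have

$$G_{N,\lambda}f\le G_{N,\lambda}f_\lambda+C\,\psi_{N/\lambda}*|f|,\qquad\big\|\,\|f_\lambda\|_q\big\|_{\ell^q_\lambda}\lessapprox\|f\|_q\quad(2\le q\le\infty).\tag{9}$$

The second estimate follows by interpolation between $q=2$ and $q=\infty$.

Put $s_n=2(n+1)/(n-1)$.

**Lemma 4.** Let $2\le q\le\infty$.

(a) If $\max(q,s_n)\le s\le\infty$, then $\|G^\sigma f\|_s\lesssim\sigma^{a(s)}(N\sigma)^{a(q)}\|f\|_q$.

(b) For every ball $B$ of radius $r$,

$$\|G^\sigma f\|_{L^2(B)}\lesssim r^{1/2}\min(1,\sigma r)^d\max(r,N\sigma)^{a(q)}\|f\|_q .$$

Part (a) is a rescaled form of an estimate in [JLV]. Part (b) uses the trace inequality, as in [CRV].

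*Proof.* Let $E_\rho f(x)=\int_{|\xi|=\rho}\hat f(\xi)e(x\cdot\xi)\,dS(\xi)$. Plancherel's theorem in $t$ gives

$$\int_{\mathbb R}|U_tf(x)|^2dt=\int_0^\infty|E_\rho f(x)|^2\,\frac{d\rho}{2\rho}.\tag{10}$$

The Stein–Tomas theorem and the Agmon–Hörmander trace inequality state that

$$\|E_\rho f\|_s\lesssim\rho^{a(s)}\|\hat f\|_{L^2(|\xi|=\rho)}\quad(s\ge s_n),\qquad\|E_\rho f\|_{L^2(B)}\lesssim r^{1/2}\|\hat f\|_{L^2(|\xi|=\rho)}.$$

(a) First let $q=2$. For $\sigma>\sigma_0$, use (10), Minkowski's inequality and Stein–Tomas. For $\sigma=\sigma_0$, use Bernstein's inequality.

For general $q$, apply (8) on a grid of cubes of side $N\sigma$. For the first term, use the case $q=2$, then Hölder's inequality on $B^*$, and sum using $\ell^q\subset\ell^s$. By Young's inequality, the second term has norm $O((N\sigma)^{a(q)-a(s)}\|f\|_q)$. This suffices, since $(N\sigma)^{-1}\le\sigma$ and $a(s)\ge0$.

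(b) For $r\le1/\sigma$, use (a) with $s=\infty$. For $r\ge N\sigma$, the $L^2$ bound, (8) and Hölder's inequality give the factor $r^{n/2-n/q}=r^{1/2+a(q)}$.

If $1/\sigma<r<N\sigma$, then $\sigma>\sigma_0$. So (10) and the trace inequality give

$$\|G^\sigma f\|_{L^2(B)}\lesssim\Big(\frac r{N\sigma}\Big)^{1/2}\|f\|_2.$$

Apply this, with Hölder's inequality, to the first term of (8) for the concentric ball of radius $N\sigma$. The result is the factor $r^{1/2}(N\sigma)^{a(q)}$. The second term contributes $r^{n/2}(N\sigma)^{-n/q}$, which is smaller. ∎

The next lemma is our only use of (LS). Its conclusion is a form of Stein's square function estimate, proved in the plane by Carbery [C]. The link with the wave equation goes back to Kaneko and Sunouchi [KaS].

**Lemma 5.** If (LS) holds, then $\|Gf\|_{q_*}\lessapprox\|f\|_{q_*}$.

*Proof.* We have $G^{\sigma_0}f\lesssim\psi_{\sqrt N}*|f|$. For $\sigma>\sigma_0$, a dilation turns $G^\sigma$ into $G^1$ with $N$ replaced by $N\sigma^2$. So it suffices to treat $G^1$. Let

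$$V(s)=e(s|D|)\Delta_1f,\qquad W_T=\Big(\frac1T\int_{-T}^T|V(s)|^2ds\Big)^{1/2}.$$

Rescale (LS) on dyadic time intervals and apply Hölder's inequality in time. This gives $\|W_T\|_{q_*}\lesssim_\varepsilon T^\varepsilon\|f\|_{q_*}$ for $T\ge1$.

Take $\zeta\in C_c^\infty((\frac14,3))$ equal to $1$ on $[\frac12,2]$. Then

$$U_t\Delta_1f=\int k(t,s)V(s)\,ds,\qquad k(t,s)=\int e(t\rho^2-s\rho)\zeta(\rho)\,d\rho.$$

By Plancherel's theorem and the substitution $\rho\mapsto\rho^2$, the kernel $k$ defines a bounded operator on $L^2(\mathbb R)$. Also $|k(t,s)|\lesssim|s|^{-10}$ for $|t|\le N$ and $|s|\ge8N$. Hence $G^1f\lesssim\sum_{j\ge0}2^{-j}W_{2^jN}$ pointwise, and the lemma follows. ∎

## 5. Almost everywhere convergence

We prove that, for $\alpha>\beta$ and every unit ball $B$,

$$\int_B\sup_{R\ge1}|\mathcal B_R^\alpha(f,g)|\lesssim\|f\|_{p_1}\|g\|_{p_2}.\tag{11}$$

The means converge uniformly for Schwartz functions, so part 1 of Theorem B follows by density. By (7), it suffices to show

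$$\int_B\sup_{\lambda\ge1}G_{N,\lambda}f\cdot G_{N,\lambda}g\lessapprox N^\beta\|f\|_{p_1}\|g\|_{p_2}.$$

**Scales $\lambda>N$.** By (9), $\|\sup_\lambda G_{N,\lambda}h\|_2\lessapprox\|h\|_2$. Localizing by (8), we get

$$\Big\|\sup_{\lambda>N}G_{N,\lambda}f\Big\|_{L^2(B)}\lessapprox\|f\|_{L^2(B^*)}+\|\mathcal Mf\|_{L^2(B)}\lesssim\|f\|_{p_1}.$$

The same holds for $g$, and Cauchy–Schwarz finishes this case.

**Scales $1\le\lambda\le N$.** There are $O(\log N)$ of these, so fix one. Rescaling Lemma 4(b) with $r=\lambda$ gives

$$\|G_{N,\lambda}f\|_{L^2(B)}\lesssim\sum_\sigma\min(1,\sigma\lambda)^dX_\sigma^{a_1}\,\|f\|_{p_1},\qquad X_\sigma=\max(1,N\sigma/\lambda)\in[1,N/\lambda],$$

and similarly for $g$. It remains to check that

$$Z=\min(1,\sigma\lambda)^d\min(1,\sigma'\lambda)^d\,X_\sigma^{a_1}X_{\sigma'}^{a_2}\le N^\beta .$$

This is immediate when $a_1a_2\ge0$. By symmetry, suppose $a_1<0<a_2$. Since $a_2\le d$, we have $\min(1,\sigma\lambda)^d\le(\sigma\lambda)^{a_2/2}$. Therefore

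$$Z\le(\sigma\lambda)^{a_2/2}(N/\lambda)^{a_2}X_\sigma^{a_1}\le N^{a_2/2}X_\sigma^{a_1+a_2/2}\le N^{\max(a_2/2,\ a_1+a_2)}.$$

This completes the proof of Theorem B. ∎

## 6. The maximal estimate

### 6.1. One scale

**Proposition 6.** In cases 1–3 of Theorem C,

$$\|Gf\cdot Gg\|_p\lessapprox N^\beta\|f\|_{p_1}\|g\|_{p_2}.$$

*Proof.* Call $(q,s,\gamma)$ *admissible* if $\gamma\ge0$ and

$$\|Gf\|_s\lessapprox N^{\gamma+n/s-n/q}\|f\|_q.$$

Let $Q$ run over a grid of cubes of side $N$. The function $\psi_N*|f|$ is comparable to a constant on each $Q$. For an admissible triple and $p_1\ge q$, localization and Hölder's inequality therefore give

$$\|Gf\|_{L^s(Q)}\lessapprox N^{\gamma+n/s-n/p_1}\Big(\|f\|_{L^{p_1}(Q^*)}+\|\psi_N*|f|\|_{L^{p_1}(Q)}\Big).$$

Suppose $(q,s,\gamma)$ and $(\tilde q,\tilde s,\tilde\gamma)$ are admissible, with $q\le p_1$, $\tilde q\le p_2$ and $1/s+1/\tilde s=1/p$. Apply Hölder's inequality on each cube and then in the sum over cubes. We obtain

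$$\|Gf\cdot Gg\|_p\lessapprox N^{\gamma+\tilde\gamma}\|f\|_{p_1}\|g\|_{p_2}.\tag{12}$$

The following triples are admissible:

- $(2,2,0)$.
- $(q,s,a(s))$ whenever $2\le q\le s$, $s\ge s_n$ and $a(q)+a(s)\ge0$. This follows by summing Lemma 4(a) over $\sigma$.
- $(q_*,q_*,0)$, if (LS) holds.
- $(2,4,\frac14)$ when $n=2$, by interpolation between $(2,2,0)$ and $(2,\infty,\frac12)$.

Use $(a_1,a_2)\in[-\frac12,d]^2$ as coordinates for the exponents, and put $b=a(s_n)=\frac{n-1}{2(n+1)}$. Then (12) gives the following cases, together with their reflections in the diagonal.

| Dimension | $(a_1,a_2)$ | Triples | Power of $N$ |
|---|---|---|---|
| all | $a_1,a_2\in\{-\frac12,0\}$ | $(p_1,p_1,0)$, $(p_2,p_2,0)$ | $0$ |
| all | $(d,d)$ | $(\infty,\infty,d)$ twice | $2d$ |
| $2$ | $(-\frac12,\frac12)$ | $(2,4,\frac14)$, $(4,4,0)$ | $\frac14$ |
| $2$ | $(-\frac14,\frac12)$ | $(\frac83,8,\frac14)$, $(4,4,0)$ | $\frac14$ |
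| $\ge3$ | $(-\frac12,1)$ | $(2,\frac{2n}{n-2},\frac12)$, $(q_*,q_*,0)$ | $\frac12$ |
| $\ge4$ | $(-\frac12,a_2)$, $1+b\le a_2\le d$ | $(2,\frac{2n}{n-2},\frac12)$, $(s,s,a_2-1)$ | $a_2-\frac12$ |

In the last row, $1/s=1/p_2+1/n$, so that $a(s)=a_2-1\ge b$.

In each row the power equals $\beta$. The listed points include all vertices of the four polygons on which $\beta$ is affine. The product $Gf\cdot Gg$ is the pointwise norm of a Hilbert space valued bilinear operator, so bilinear interpolation proves case 3. Case 1 follows, since (LS) holds in the plane.

The second and last rows do not use (LS). For $n\ge4$, their convex hull, with reflections, is the part of the square where $a_1+a_2\ge\frac12+b$. This is exactly the condition $\frac1p\le1-\frac1n-\frac1{n+1}$.

It remains to treat $n=3$, $p\ge2$ without (LS). By symmetry and interpolation with the second row, it suffices to take $(p_1,p_2)=(2,\infty)$, where $\beta=\frac12$. We use Kato's smoothing argument.

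Let $\|g\|_\infty\le1$ and $W=1_Q(Gg)^2$. Lemma 4 gives $W\lessapprox N^2$, and $\int_BW\lessapprox N^2r$ for balls of radius $r\lesssim N$. Hence

$$\int W\lessapprox|Q|,\qquad\sup_x\int\frac{W(y)}{|x-y|}\,dy\lessapprox N^2.$$

In $\mathbb R^3$, the Fourier transform of surface measure on $|\xi|=\rho$ has modulus at most $2\rho/|x|$. So $TT^*$ and Schur's test give

$$\int|E_\rho h|^2W\lessapprox\rho N^2\|\hat h\|^2_{L^2(|\xi|=\rho)}.$$

By (10), $\int(Gh)^2W\lessapprox N\|h\|_2^2$. Localizing by (8), we get

$$\int_Q(Gf)^2(Gg)^2\lessapprox N\int_{Q^*}|f|^2+\int_Q(\psi_N*|f|)^2 .$$

Summing over $Q$ finishes the proof. ∎

### 6.2. All scales

By (7), Theorem C follows once we show

$$\Big\|\sup_\lambda G_{N,\lambda}f\cdot G_{N,\lambda}g\Big\|_p\lessapprox N^\beta\|f\|_{p_1}\|g\|_{p_2}.$$

Put $\Pi(f,g)=\sup_\lambda|\psi_{N/\lambda}*f|\,G_{N,\lambda}g_\lambda$. By (9), the supremum above is at most a constant times

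$$\sup_\lambda G_{N,\lambda}f_\lambda\cdot G_{N,\lambda}g_\lambda+\Pi(|f|,g)+\Pi(|g|,f)+\mathcal Mf\cdot\mathcal Mg .$$

The last term is bounded by the maximal theorem. In the first term, replace the supremum by an $\ell^p$ sum. Proposition 6 after rescaling, Hölder's inequality in $\lambda$, and (9) give the required bound.

For $\Pi$, we claim that for all $2\le p_1,p_2\le\infty$,

$$\|\Pi(f,g)\|_p\lessapprox N^{d\max(0,\,1-2/p)}\|f\|_{p_1}\|g\|_{p_2}.\tag{13}$$

This suffices, because $d(1-2/p)\le n-1-n/p=a_1+a_2$ when $p\ge2$. Since $\Pi$ is the norm of a vector valued bilinear operator, it is enough to check (13) at the four corners.

At $(2,2)$ and $(\infty,2)$, use (9) and

$$\Pi(f,g)\lesssim\mathcal Mf\,\Big(\sum_\lambda(G_{N,\lambda}g_\lambda)^2\Big)^{1/2}.$$

At $(\infty,\infty)$, use Lemma 4(a).

At $(2,\infty)$, let $\|g\|_\infty\le1$ and let $B$ be a ball of radius $r$. We claim that

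$$\sum_{\lambda:\,N/\lambda\le r}\int_B(G_{N,\lambda}g_\lambda)^2\lessapprox|B|.$$

For $g1_{B^*}$ this follows from the $L^2$ bound and (9). For the rest of $g$, the kernel bounds of Section 4 show that the square function is $O(N/(\lambda r))$ on $B$, and these bounds are square summable.

Thus $\sum_\lambda(G_{N,\lambda}g_\lambda)^2\,dx\otimes\delta_{N/\lambda}$ is a Carleson measure of norm $\lessapprox1$. Carleson's embedding theorem gives

$$\|\Pi(f,g)\|_2^2\le\sum_\lambda\int|\psi_{N/\lambda}*f|^2(G_{N,\lambda}g_\lambda)^2\lessapprox\|f\|_2^2.$$

This proves (13) and completes the proof of Theorem C. ∎
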